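\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\PD}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Non-uniqueness for polyharmonic operators]{Non-uniqueness in the Calder\'on problem for polyharmonic operators with smooth tensor perturbations of order $2m-2$}
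\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The inversion of integral moment transforms is known to imply that the linearized Calder\'on problem for $\Delta^m$ in dimensions $n\ge3$ is injective over perturbations of order at most $2m-2$. We prove that the nonlinear problem is not. For all $m\ge3$ and $n\ge2$, every bounded smooth domain in $\Rb^n$ carries two different perturbations of $\Delta^m$ of order at most $2m-2$ with the same Cauchy data. They are real and formally self-adjoint, and their coefficients are smooth, compactly supported and arbitrarily small. For $m=3$ this shows that the known uniqueness theorems, which stop at order $m$, cannot be extended to order $m+1$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\Rb^n$ be a bounded domain with smooth boundary and let $a^l$ be a smooth symmetric $l$-tensor field on $\overline\Omega$ for $0\le l\le 2m-2$. With summation over repeated indices, these fields define the perturbed polyharmonic operator
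\begin{equation}\label{eq:operator}
\Lc=\Delta^m+\sum_{l=0}^{2m-2}a^l_{i_1\dots i_l}(x)\,\PD_{i_1}\cdots\PD_{i_l}.
\end{equation}
Its set of Cauchy data is
\[
C_\Lc=\{(u,\PD_{\mathbf n}u,\dots,\PD_{\mathbf n}^{2m-1}u)|_{\PD\Omega}\ :\ u\in H^{2m}(\Omega),\ \Lc u=0\}.
\]
The Calder\'on problem for \eqref{eq:operator} asks whether $C_\Lc$ determines the fields $a^l$. The usual gauge $\Lc\mapsto e^{-\phi}\Lc e^{\phi}$ plays no role here, since it creates a term of order $2m-1$ unless $\phi$ is constant.

This problem is a principal application of the integral moment transforms
\[
I^qf(x,\xi)=\int_{-\infty}^\infty t^qf_{i_1\dots i_l}(x+t\xi)\,\xi^{i_1}\cdots\xi^{i_l}\,dt
\]
of Sharafutdinov \cite{Sh}. The inversion and the range of $(I^0,\dots,I^l)$ were studied in \cite{KMSS1,KMSS2}. Mishra and Sahoo \cite{MS} described the kernel and the range of $(I^0,\dots,I^k)$ for $k<l$. Bhattacharyya, Krishnan and Sahoo \cite{BKS} then found that the Cauchy data of polyharmonic operators contain moment transforms of the coefficients.

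For $n\ge3$ the following is known. Uniqueness holds for $m=1$ by Sylvester and Uhlmann \cite{SU}, and the case $m=2$ was treated by Bhattacharyya and Ghosh \cite{BG}. For general $m$, first order perturbations were recovered in \cite{KLU} and further terms in \cite{GK}. The theorem of \cite{BKS} recovers perturbations of order $m$ whose leading tensor is partially isotropic; see also \cite{BK} for local data. All these results stop at order $m$, where the Carleman estimates with limiting weights cease to absorb the perturbation. Using moment transforms, Sahoo and Salo \cite[Theorem 2.1]{SS} proved that the \emph{linearization} of the problem at $\Delta^m$ is injective over the whole class \eqref{eq:operator}. They left the nonlinear problem open because of this restriction.

We show that the nonlinear problem has a negative answer for every $m\ge3$, see Theorem \ref{th:main}. In every dimension $n\ge2$ there are two different operators of the form \eqref{eq:operator} with the same Cauchy data. They are real and formally self-adjoint, and their coefficients lie in $C_c^\infty(\Omega)$. They can be taken in any prescribed $C^\infty$ neighbourhood of $\Delta^m$. Thus even local uniqueness fails at a point where the linearization is injective. For $m=3$ the perturbations have order $4=m+1$, so in this case the barrier at order $m$ belongs to the problem and not only to the method. Smooth counterexamples for certain second order problems of Calder\'on type appear in \cite{DEHKN}. They involve variable anisotropic principal parts, whereas our principal part is always $\Delta^m$.

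The operators are rotation invariant, so they reduce to ordinary differential operators depending on a parameter $\mu$. We construct a matrix $T(t,\mu)$ which carries solutions of one operator to solutions of the other and preserves regularity at the origin. It equals the identity near the boundary, but not in the interior. Two kinds of small perturbations make $T-I$ grow. The first raises the degree in $\mu$ of its dominant term. The second lowers this degree and multiplies by the integral of the square of a high derivative of the perturbation. Together they produce large growth while being small in $C^k$. Infinitely many such stages, accumulating at a sphere, allow $T$ to leave the identity.

Cascades of this general kind go back to Pli\'s \cite{Pl}; see also \cite{CS}. The formal diagonalization we use is classical \cite{Wa}, and the action of $T$ on it is modelled on the dressing method for integrable systems \cite{DS,SW}. The second kind of perturbation exploits an analogue of the quadratic parts of the Korteweg--de Vries integrals.

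Section \ref{sec:def} fixes the notation. In section \ref{sec:dec} we prove a decomposition of matrix polynomials and use it to construct $T$ as a formal series. Section \ref{sec:conv} establishes convergence. The main theorem is stated and proved in section \ref{sec:main}.

\section{Definitions and notation}\label{sec:def}
Throughout, $m\ge3$ and $n\ge2$. We put $\sigma=1-2/m$ and fix $1<\gamma<\gamma'<1/\sigma$. The positive constants $c,C$ may change from line to line. A \emph{Laurent series} is a formal series in $\mu$ with finitely many positive powers. Rational functions are expanded at $\mu=\infty$, and $O(\mu^d)$ denotes a Laurent series of degree at most $d$.

\subsection{Rotation invariant operators}
Let $\Nc=\{1-m,3-m,\dots,m-1\}$. The set $\Theta=\Nc-\Nc$ has $2m-1$ elements. We always write $\lambda=\mu^2$, and we put
\[
\pi(\xi)=\prod_{\nu\in\Nc}(\xi-\nu),\qquad \Pi(\xi,\lambda)=\prod_{\nu\in\Nc}\big((\xi-\nu)^2-\lambda\big)=\pi(\xi-\mu)\pi(\xi+\mu).
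\]
Let $\Ac$ be the span of the monomials $\xi^j\lambda^l$ with $j+2l\le2m-2$. Its dimension is $m^2$.

With $r=|x|$, set $t=-\log r$, $\mathsf D=-r\PD_r+m-\frac n2$ and $\Gamma=-\Delta_{\mathbb S^{n-1}}+(\frac n2-1)^2$. For $A\in C_c^\infty(\Rb;\Ac)$ the operator
\begin{equation}\label{eq:LA}
\Lc_A=\Delta^m-r^{-2m}A(t,\mathsf D,\Gamma),
\end{equation}
with coefficients written on the left, has the form \eqref{eq:operator}. Let $Y$ be a spherical harmonic of degree $l$ and $\mu=l+\frac n2-1$. Then $u=r^{m-n/2}v(t)Y$ solves $\Lc_Au=0$ in $r>0$ if and only if
\begin{equation}\label{eq:ode}
\Pi(\PD_t,\lambda)v=A(t,\PD_t,\lambda)v.
\end{equation}
Denote by $A^\top$ the formal transpose with respect to $dt$. If $A$ is real and $A=A^\top$, then $\Lc_A$ is real and formally self-adjoint.

The polynomial $\Pi$ is even in $\xi$. The Lagrange identity gives a bilinear form $\omega_A(t)$ on the vectors $(v,\dots,v^{(2m-1)})$ which is constant in $t$ when it pairs a solution for $A^\top$ with a solution for $A$. Its matrix is polynomial in $\lambda$ and in the derivatives of $A$, and has determinant $\pm1$. The form $\omega_0$ is skew-symmetric.

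\subsection{The first order system}
We use the unknown $\Psi=(\mu^{-j}v^{(j)})_{j=0}^{2m-1}$. Matrices which act on $(v,\dots,v^{(2m-1)})$ and are polynomial in $\lambda$ then become elements of the algebra
\[
\Pf=\operatorname{span}\{\mu^{2l+j-i}E_{ij}:\ l\ge0,\ 0\le i,j\le2m-1\},
\]
where $E_{ij}$ are the matrix units. This is a free $\Cb[\lambda]$-module. A smooth $\Pf$-valued function is always assumed to have bounded degree in $\mu$.

We identify $\xi^j\lambda^l$, $j<2m$, with $\mu^{2l+j+1-2m}E_{2m-1,j}$. In particular $\Ac\subset\Pf$, and its elements are $O(\mu^{-1})$. Equation \eqref{eq:ode} becomes
\[
\Psi'=(\Lambda+A(t))\Psi,\qquad \Lambda\in\mu J+\Ac,
\]
where $J$ is the companion matrix of $(\xi^2-1)^m$. It has one Jordan block for each of the eigenvalues $\pm1$. Let $\Sigma_0$ be equal to $\pm I$ on the corresponding generalized eigenspaces. This is a polynomial in $J$.

Let $V$ have the columns $\mathbf v(\xi)=((\xi/\mu)^j)_j$, where $\xi$ runs first through $\mu+\Nc$ and then through $-\mu+\Nc$. It is invertible for $|\mu|\ge m$, with $V^{-1}=O(\mu^{m-1})$, and
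\[
V^{-1}\Lambda V=\mu\ve+H,\qquad \ve=\operatorname{diag}(I_m,-I_m),
\]
where $H$ is diagonal with entries $\nu\in\Nc$ in each block. By Lagrange interpolation, the matrix identified with a polynomial $f(\xi,\lambda)$ satisfies
\begin{equation}\label{eq:entries}
(V^{-1}fV)_{\xi\xi'}=\frac{f(\xi',\lambda)}{\PD_\xi\Pi(\xi,\lambda)}.\qquad\text{In particular, }V^{-1}fV=O(\mu^{m-2})\text{ for }f\in\Ac .
\end{equation}
Replace the columns in each block of $V$ by their successive divided differences with respect to $\xi/\mu$. This gives a matrix $F$, polynomial in $\mu^{-1}$ and invertible at $\mu=\infty$, such that
\begin{equation}\label{eq:newton}
F^{-1}\Lambda F=\mu\ve+\mu N+H,\qquad \Sigma_\Lambda:=V\ve V^{-1}=F\ve F^{-1}=\Sigma_0+O(\mu^{-1}).
\end{equation}
Here $N$ consists of two nilpotent Jordan blocks of size $m$.

\subsection{States}
Let $\Xf$ be the algebra of all $S\in\Pf$ which commute with $\Sigma_\Lambda$. For such $S$ we have $V^{-1}SV=\operatorname{diag}(s(\mu),s(-\mu))$. We call $s$ the \emph{symbol} of $S$, and we write $\Xf_0$ for the subspace where $\tr s=0$.

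For $R>0$ let $\Ec_R$ be the Banach space of matrices $X(\mu)$ for which each $\mu^{i-j}X_{ij}$ is an entire function of $\lambda$ and
\[
\|X\|_R=\sup_{|\mu|\ge R}|X(\mu)|\,e^{-(|\mu|/R)^\sigma}<\infty .
\]
Let $X^D$ be the part of $X$ of degree at most $D$ in $\mu$. The maximum principle gives
\begin{equation}\label{eq:norms}
\|X\|_R\le C(R'/R)^{2m}\|X\|_{R'}\quad(R\le R'),\qquad \|X-X^D\|_R\le C_D(R/R')^D\|X\|_{R'}\quad(2R\le R').
\end{equation}
Also $\|XX'\|_{cR}\le C\|X\|_R\|X'\|_R$ and $\|\lambda X\|_{cR}\le CR^2\|X\|_R$. For invertible $T$ we write
\[
d_R(T)=\|T-I\|_R+\|T^{-1}-I\|_R .
\]

\begin{definition}
A \emph{formal state} is a formal power series in finitely many parameters with coefficients in $\Xf$ and constant term $I$. It is \emph{special} if it preserves $\omega_0$ and its symbol has determinant $1$.

An \emph{admissible family of radius $R$} is a real analytic map $\tau\mapsto(T(\tau),T(\tau)^{-1})\in\Ec_R^2$, defined on a connected open neighbourhood $U$ of $0$ in some $\Rb^p$, such that the Taylor series of $T$ at $0$ is a special formal state with real coefficients.
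\end{definition}
By analyticity, every member of an admissible family commutes with $\Sigma_\Lambda$, and both of its diagonal blocks have determinant $1$.

\section{Decomposition results}\label{sec:dec}
Write $L_j=\Lambda+A_j$. A matrix $T(t)$ carries solutions of $\Psi'=L_1\Psi$ to solutions of $\Psi'=L_2\Psi$ when
\begin{equation}\label{eq:T}
T'=L_2T-TL_1 .
\end{equation}
In this section we solve \eqref{eq:T} formally for the pair $(T,A_2)$, with $A_1$ given. We need three lemmas.

\begin{lemma}\label{lem:dec}
Every $G\in C_c^\infty(\Rb;\Pf)$ has a unique decomposition
\[
G=S'-[\Lambda,S]-B,
\]
where $B\in C_c^\infty(\Rb;\Ac)$ and $S\in C^\infty(\Rb;\Pf)$ vanishes for large negative $t$. Moreover, $\supp B\subset\supp G$, and $S$ vanishes to the left of $\supp G$.
\end{lemma}
\begin{proof}
Let $\theta$ be an indeterminate and consider the $m^2$ points
\begin{equation}\label{eq:points}
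(\xi,\lambda)=\Big(\frac{\nu+\nu'-\theta}2,\ \frac{(\nu-\nu'-\theta)^2}4\Big),\qquad \nu,\nu'\in\Nc .
\end{equation}
They lie on $2m-1$ lines $\xi=\xi_i$. We number these lines by $i=0,\dots,2m-2$ so that the $i$-th contains $m-\lceil i/2\rceil$ points. Newton interpolation, one line after another, realizes any values at the points by a polynomial
\[
\sum_i b_i(\lambda)\prod_{i'<i}(\xi-\xi_{i'}),\qquad \deg b_i<m-\lceil i/2\rceil ,
\]
and this polynomial belongs to $\Ac\otimes\Cb(\theta)$. Since $\dim\Ac=m^2$, the interpolant is unique. If the values come from an element of $\Cb[\xi,\lambda,\theta]$, then the interpolant is polynomial in $\theta$. Indeed, the differences $\xi_i-\xi_{i'}$ are nonzero constants, and $b_i$ is a remainder modulo a polynomial which is monic in $\lambda$.

Now let $G\in\Pf$ be constant. We solve $\theta S-[\Lambda,S]=G+B$ with $B\in\Ac[\theta]$ and $S\in\Pf\otimes\Cb(\theta)$. For $i<2m-1$, row $i$ of this equation expresses row $i+1$ of $S$ through row $i$, polynomially in $\theta$. Hence we may assume that $G$ has only a last row, given by some $f\in\Cb[\xi,\lambda,\theta]$. Choose $B$ so that $f+B$ vanishes at the points \eqref{eq:points}, and put $S=(\theta-\ad\Lambda)^{-1}(f+B)$. By \eqref{eq:entries},
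\[
(V^{-1}SV)_{\xi\xi'}=\frac{(f+B)(\xi',\lambda)}{\PD_\xi\Pi(\xi,\lambda)\,(\theta-\xi+\xi')}.
\]
For generic $\theta$, the operator $\theta-\ad\Lambda$ is singular only where $\theta=\xi-\xi'$ with $\xi,\xi'$ in different blocks. There $V$ is invertible and $(\xi',\lambda)$ is one of the points \eqref{eq:points}. Thus $S$ has no poles in $\lambda$, as required.

For $G(t)=\sum g_i(t)G_i$ we apply these solutions to the functions $g_i$, with $\PD_t$ in place of $\theta$. Denominators are inverted by solving an ordinary differential equation with zero initial data. This proves existence and the statements on supports.

Finally let $G=0$. To the right of $\supp B$, the entries of the off-diagonal blocks of $V^{-1}SV$ evolve by the factors $e^{(\xi-\xi')t}$. They are rational in $\mu$, so they vanish there. By \eqref{eq:entries} this means that $\int e^{-\theta t}B(t)\,dt$ vanishes at the points \eqref{eq:points} for generic $\theta\in\Cb$. Hence $B=0$, and then $S=0$.
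\end{proof}

\begin{lemma}\label{lem:symbol}
The symbol of any $S\in\Xf$ is polynomial in $\mu$. If it does not depend on $\mu$, it is a scalar matrix.
\end{lemma}
\begin{proof}
The operator $\ad\Lambda$ preserves $\Xf$ and acts on symbols as $\ad H$. Hence $S$ is a sum of eigenvectors $S_\theta\in\Xf$, $\theta\in\Theta$, and
\[
S_\theta\mathbf v(\mu+\nu)=s_{\nu+\theta,\nu}(\mu)\,\mathbf v(\mu+\nu+\theta).
\]
The coefficient is understood to be zero when $\nu+\theta\notin\Nc$. The first component of this identity reads $s_{\nu+\theta,\nu}(\mu)=f_\theta(\mu+\nu,\mu^2)$, where the polynomial $f_\theta$ is given by the first row of $S_\theta$. This proves the first assertion.

If $s$ is constant, then $f_\theta$ is constant on each parabola $\lambda=(\xi-\nu)^2$. Any two of these parabolas meet, so $s_{\nu+\theta,\nu}$ does not depend on $\nu\in\Nc$. For $\theta\ne0$ it is therefore zero.
\end{proof}

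\begin{lemma}\label{lem:sigma}
Let $L=\mu J+A(t)$, where $A=\sum_{j=1}^{2m-1}\alpha_j(t)\mu^{-j}$ is smooth with values in $\Ac$.
\begin{enumerate}
\item There is a unique series $\Sigma[L]=\Sigma_0+\sum_{d\ge2}\Sigma_d(t)\mu^{-d}$ with $\Sigma^2=I$ and $\Sigma'=[L,\Sigma]$. Its coefficients are universal differential polynomials in $A$.
\item There are real polynomial maps $\Fc_k$, each depending on finitely many coefficients $\Sigma_d$ and taking values in $\Ac$, such that $\PD_t^kA=\Fc_k(\Sigma[L])$.
\item If $|\PD_t^kA|\le h^{k+1}k!^\gamma$ for all $k$, then $|\Sigma_d|\le C^{d}d!^\gamma$ for $d\ge2$, with $C=C(m,h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The operator $\ad J$ is invertible on the matrices which anticommute with $\Sigma_0$. Hence a formal substitution $\Psi=(I+O(\mu^{-2}))\widetilde\Psi$, constructed order by order, makes the system block diagonal. Conjugating $\Sigma_0$ by this substitution gives $\Sigma$. The two equations for $\Sigma$ read
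\begin{equation}\label{eq:recursion}
[J,\Sigma_{d+1}]=\Sigma_d'-\sum_j[\alpha_j,\Sigma_{d-j}],\qquad \Sigma_0\Sigma_{d}+\Sigma_d\Sigma_0=-\sum_{0<j<d}\Sigma_j\Sigma_{d-j}\quad(d\ge1).
\end{equation}
They determine the off-diagonal and the diagonal blocks recursively.

(2) Give $\PD_t^k\alpha_j$ the weight $k+j+1$. By \eqref{eq:recursion}, $\Sigma_{d+1}$ is the sum of
\[
-\sum_{j\le d}(\ad J)^{j-d-1}[\PD_t^{d-j}\alpha_j,\Sigma_0]
\]
and a polynomial in variables of weight at most $d$. By induction it is enough to show that this linear expression is injective. So let $\beta_j\mu^{-j}\in\Ac$ and suppose that $X=\sum_j(\ad J)^{j-1}\beta_j$ commutes with $\Sigma_0$. Note that $\mu^{-1}X\in\Pf$.

Assume $X\ne0$. Since $\ad J$ is nilpotent on the commutant of $\Sigma_0$, some $X_1=(\ad J)^iX$ is nonzero and commutes with $J$. Then $X_1=f(J)$, where the coefficients of $f$ form the first row of $X_1$. From $\mu^{i-1}X_1\in\Pf$ we get $\deg f\le i-1$. On the other hand, let $N_0$ be a nilpotent Jordan block of size $m$. By the Clebsch--Gordan formula, the Jordan chains of $\ad N_0$ have the lengths $2l+1$ and end at $N_0^l$, for $0\le l<m$. So a polynomial in $N_0$ which lies in the range of $(\ad N_0)^i$ is divisible by $N_0^{\lceil i/2\rceil}$. Hence $f$ vanishes to order at least $i/2$ at both $1$ and $-1$. This is a contradiction.

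Thus $X=0$. The rows of $(\ad J)^{j-1}\beta_j$ above row $2m-j$ vanish, and row $2m-j$ equals the last row of $\beta_j$. Descending in $j$, we get $\beta_j=0$ for all $j$.

(3) Let $M_k=c_0k!^\gamma/(k+1)^2$ and $\|f\|_{(d)}=\sup_{k,t}|f^{(k)}(t)|/((2h)^kM_{k+d})$. For small $c_0$, the Leibniz rule and $\binom kj\le\binom{k+d+d'}{j+d}$ give
\[
\|fg\|_{(d+d')}\le\|f\|_{(d)}\|g\|_{(d')},\qquad \|f'\|_{(d+1)}\le2h\|f\|_{(d)} .
\]
By \eqref{eq:recursion}, the numbers $x_d=\|\Sigma_d\|_{(d)}$ satisfy $x_d\le C\sum_{j=1}^{2m}x_{d-j}+C\sum_{0<j<d}x_jx_{d-j}$. So $\sum_{d\ge1}x_dz^d$ is majorized by the analytic solution of $y=C(1+y)(z+\dots+z^{2m})+Cy^2$ with $y(0)=0$.
\end{proof}
By uniqueness, $\Sigma[\Lambda]=\Sigma_\Lambda$. We can now construct the formal solution.

\begin{theorem}\label{th:formal}
Let $T^0$ be a formal state and $A_1=\zeta a(t)\lambda^{m-1}$, where $a\in C_c^\infty((t_0,t_1))$ and $\zeta$ is an additional parameter. There are unique formal power series $T(t)$ and $A_2(t)$, with smooth coefficients in $\Pf$ and $\Ac$ and with constant terms $I$ and $0$, which satisfy \eqref{eq:T}, $T(t_0)=T^0$ and $\supp A_2\subset\supp a$. They also satisfy
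\begin{equation}\label{eq:intertwine}
\Sigma[L_2]\,T=T\,\Sigma[L_1].
\end{equation}
In particular $T(t_1)$ is a formal state. Its symbol has the same determinant as the symbol of $T^0$. If $T^0$ is special, then so is $T(t_1)$, and $A_2=A_2^\top$.
\end{theorem}
\begin{proof}
At each order in the parameters, \eqref{eq:T} has the form $S'=[\Lambda,S]+B+G$. Here $S$ and $B$ are the new coefficients of $T$ and $A_2$, while $G$ is already known and is supported in $\supp a$. Since $e^{t\ad\Lambda}$ preserves $\Xf$, Lemma \ref{lem:dec} gives existence and uniqueness.

Both $\Sigma[L_2]$ and $T\Sigma[L_1]T^{-1}$ are involutions which solve $Z'=[L_2,Z]$ and have the constant term $\Sigma_\Lambda$. If they differ, a nonzero coefficient $X$ of lowest order in their difference satisfies $X'=[\Lambda,X]$ and anticommutes with $\Sigma_\Lambda$. The leading coefficient of $X$ in $\mu$ then commutes with $J$ and anticommutes with $\Sigma_0$. This is impossible, and \eqref{eq:intertwine} follows.

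Let a dot denote the derivative in one of the parameters. By \eqref{eq:T} and \eqref{eq:intertwine},
\[
\PD_t\tr\big(\dot TT^{-1}(I+\Sigma[L_2])\big)=\tr\big(\dot A_2(I+\Sigma[L_2])\big)-\tr\big(\dot A_1(I+\Sigma[L_1])\big)=O(\mu^{-1}).
\]
At $t_0$ and $t_1$, the trace on the left is twice the logarithmic derivative of the determinant of the symbol. Its coefficients are polynomial in $\mu$ by Lemma \ref{lem:symbol}. Hence the two determinants agree.

Define $T^\sharp$ by $\omega_{A_2}(T^\sharp\,\cdot\,,T\,\cdot\,)=\omega_{A_1}$. It carries solutions for $A_1^\top=A_1$ to solutions for $A_2^\top$. If $T^0$ preserves $\omega_0$, then $T^\sharp(t_0)=T^0$. Uniqueness gives $A_2^\top=A_2$ and $T^\sharp=T$, so $T(t_1)$ preserves $\omega_0$.
\end{proof}

\section{Convergence of the formal solution}\label{sec:conv}
A \emph{profile with constant $h$} is a real function $\chi\in C_c^\infty((0,1))$ with $|\chi^{(k)}|\le h^{k+1}k!^\gamma$ for all $k$. For $0<w\le1$ and $R\ge1/w$, the associated \emph{pulse} of width $w$ and radius $R$ at $t_0$ is
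\begin{equation}\label{eq:pulse}
a(t)=(wR)^{2-m}w^{-2}\chi\Big(\frac{t-t_0}w\Big).
\end{equation}
We show that a state can be carried across a pulse with only a polynomial loss in $R$.

\begin{theorem}\label{th:conv}
Let $a$ be given by \eqref{eq:pulse}, and put $A_1=\zeta a\lambda^{m-1}$ and $t_1=t_0+w$. There is a holomorphic map $(\zeta,T^0,\widetilde T^0)\mapsto(T,\widetilde T)\in C([t_0,t_1];\Ec_{cR}^2)$, defined for
\[
|\zeta|<2,\qquad \beta:=\|T^0-I\|_R+\|\widetilde T^0-I\|_R<cR^{-4m},
\]
with the following properties.
\begin{enumerate}
\item $\|T(t)-I\|_{cR}+\|\widetilde T(t)-I\|_{cR}\le CR^{4m}\beta$.
\item If a formal state and its inverse are substituted into the Taylor series at $(0,I,I)$, the result is the series $T$ of Theorem \ref{th:formal} and its inverse.
\item Let $T^0(\tau)$, $\tau\in U$, be an admissible family of radius $R$ with $d_R(T^0)<cR^{-4m}$, and let $\widetilde T^0=(T^0)^{-1}$. For $(\tau,\zeta)\in U\times(-1,1)$, the matrix $T$ solves \eqref{eq:T} with $T(t_0)=T^0$ and with a smooth real $A_2=A_2^\top$ which is supported in $\supp a$ and satisfies
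\[
|\PD_t^k(A_2-A_1)|\le C_kR^{4m+k}\beta .
\]
Moreover, $T(t_1)$ is an admissible family of radius $cR$ on $U\times(-1,1)$.
\end{enumerate}
The constants $c,C$ depend only on $m$ and $h$, and $C_k$ depends in addition on $k$.
\end{theorem}
A general solution of \eqref{eq:T} grows exponentially in $|\mu|$. We will use \eqref{eq:intertwine} to remove the term responsible for this growth, and then solve the modified equation by iteration.

\begin{proof}
Replace $t$ by $t_0+wt$ and $\mu$ by $\mu/w$. The interval becomes $[0,1]$, the radius becomes $\varrho=wR\ge1$, and $A_1$ becomes $\zeta\varrho^{2-m}\chi\lambda^{m-1}$. The matrices $\Lambda$, $F$ and $H$ become $w\Lambda(\mu/w)$, $F(\mu/w)$ and $wH$, and we keep their names. All estimates below are uniform in $w\le1$.

Let $\Bc$ be the Banach algebra of matrix series $\sum_{d\ge0}X_d\mu^{-d}$ with the norm $\sum|X_d|/d!^{\gamma'}$. The series $F^{\pm1}$ are bounded in $\Bc$. By \eqref{eq:newton},
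\[
M_0:=\Lambda-\mu\Sigma_\Lambda=F(\mu N+H)F^{-1}.
\]
Define $Y_1(t)$ by $L_1-\mu\Sigma[L_1]=M_0+\mu^{-1}Y_1$. Lemma \ref{lem:sigma}(3) and the Schwarz lemma in the amplitude of $A_1$ give $\|Y_1(t)\|_\Bc\le C\varrho^{2-m}$.

\smallskip\noindent\textbf{Step 1: Propagators.}
For $Y\in C([0,1];\Bc)$ and an auxiliary variable $z\in\Cb\setminus\{0\}$, let $W_Y(t,t';z)\in\Bc$ solve
\[
\PD_tW_Y=\big(F(zN+H)F^{-1}+z^{-1}Y(t)\big)W_Y,\qquad W_Y(t',t';z)=I.
\]
If $\|Y\|\le C\varrho^{2-m}$, then for $t,t'\in[0,1]$ and $|z|\ge1$
\begin{equation}\label{eq:propagator}
\|W_Y(t,t';z)\|_\Bc\le C|z|^2\varrho^{m-2}\exp\big(C(|z|/\varrho)^\sigma\big).
\end{equation}
To see this, conjugate by $F$, and then in each block by a diagonal matrix of powers of $\kappa=(|z|^2\varrho^{m-2})^{1/m}$. This replaces $N$ by $N/\kappa$, leaves $H$ unchanged, and multiplies the norm of $Y$ by at most $C\kappa^{m-1}$. Since $|z|/\kappa=\varrho^{2-m}\kappa^{m-1}/|z|=(|z|/\varrho)^\sigma$, Gronwall's inequality gives \eqref{eq:propagator}.

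\smallskip\noindent\textbf{Step 2: The substitution $z=\mu$.}
Let $\mathbf X(z)=\sum_{j\in\mathbb Z}\sum_{d\ge0}X_{j,d}z^j\mu^{-d}$ be holomorphic in $z\ne0$ with values in $\Bc$. Form the series $\sum_j\mu^j\sum_dX_{j+d,d}$, keep only the monomials $\mu^jE_{ii'}$ which belong to $\Pf$, and call the result $\langle\mathbf X\rangle$. Only $j>-2m$ occur. We claim that
\begin{equation}\label{eq:substitution}
\|\mathbf X(z)\|_\Bc\le e^{C_1(|z|/\varrho)^\sigma}\ \text{ for }|z|\ge\varrho\qquad\Longrightarrow\qquad\|\langle\mathbf X\rangle\|_{c\varrho}\le C,
\end{equation}
where $c,C$ depend on $C_1$. Write $j_+=\max(j,0)$. Cauchy's inequalities give $|X_{j,d}|\le C(C/\varrho)^jd!^{\gamma'}(j_+!)^{-1/\sigma}$ for $j>-2m$. Since $\gamma'<1/\sigma$ and $\varrho\ge1$, it follows that $\sum_d|X_{j+d,d}|\le C(C/\varrho)^j(j_+!)^{-1/\sigma}$. This proves \eqref{eq:substitution}.

\smallskip\noindent\textbf{Step 3: A Volterra equation.}
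Given $Y$, define
\begin{align*}
T(t)&=\langle W_Y(t,0;z)\,T^0(z)\,W_{Y_1}(0,t;z)\rangle,&
\widetilde T(t)&=\langle W_{Y_1}(t,0;z)\,\widetilde T^0(z)\,W_Y(0,t;z)\rangle,\\
Z&=\Sigma_0+\big(T\,\Sigma[L_1]\,\widetilde T\big)_{\le-2},&
\Gc(Y)&=\mu\big(\mu J+\Fc_0(Z)-\mu Z-M_0\big).
\end{align*}
The subscript $\le-2$ keeps the terms of degree at most $-2$.

We first use Steps 1 and 2 with $1$ in place of $\varrho$. Let $\|Y-Y_1\|\le1$, and let $T^0-I$ and $\widetilde T^0-I$ lie in the unit ball of $\Ec_1$. Then the coefficients of $\mu^j$ in $T$ and $\widetilde T$ are bounded by $C^{j_++1}(j_+!)^{-1/\sigma}$. By Lemma \ref{lem:sigma}(3) and $\gamma<1/\sigma$, the sums defining $Z$ converge, and $|Z_d|\le C^dd!^\gamma$. The series $\Gc(Y)$ has no positive powers of $\mu$. Since $\gamma<\gamma'$, it lies in $\Bc$.

Thus $\Gc$ is a bounded holomorphic function of $(Y,\zeta,T^0,\widetilde T^0)$. For $T^0=\widetilde T^0=I$ we have $\Gc(Y_1)=Y_1$ by Lemma \ref{lem:sigma}(2). The same estimates, together with Duhamel's formula and \eqref{eq:norms}, give
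\begin{equation}\label{eq:volterra}
\|\Gc(Y)(t)-\Gc(\overline Y)(t)\|\le C\int_0^t\|Y(t')-\overline Y(t')\|\,dt',\qquad\|\Gc(Y_1)-Y_1\|\le C\varrho^{2m}\beta
\end{equation}
for any two arguments $Y,\overline Y$. So the Picard iterates starting from $Y_1$ converge to a fixed point $Y_2$. It is holomorphic in the data, and $\|Y_2-Y_1\|\le C\varrho^{2m}\beta\le\varrho^{2-m}$. We define the required map by taking $Y=Y_2$ in $T$ and $\widetilde T$.

Now \eqref{eq:propagator} applies to $Y_1$ and $Y_2$ with the true value of $\varrho$. The expression inside the brackets in $T$ equals
\[
I+W_{Y_2}(t,0)(T^0-I)W_{Y_1}(0,t)+z^{-1}\int_0^tW_{Y_2}(t,t')(Y_2-Y_1)(t')W_{Y_1}(t',t)\,dt' .
\]
For $|z|\ge\varrho$, the last two terms are bounded by $C\varrho^{4m}\beta\exp(C(|z|/\varrho)^\sigma)$. The same holds for $\widetilde T$. Hence \eqref{eq:substitution} gives (1).

\smallskip\noindent\textbf{Step 4: Comparison with the formal solution.}
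Let $(T^f,A_2^f)$ be the formal solution of Theorem \ref{th:formal}. Put $L_2^f=\Lambda+A_2^f$ and define $Y^f$ by $L_2^f-\mu\Sigma[L_2^f]=M_0+\mu^{-1}Y^f$. By \eqref{eq:intertwine} and Lemma \ref{lem:sigma}(3), the coefficients of $Y^f$ lie in $C([0,1];\Bc)$. By \eqref{eq:T} and \eqref{eq:intertwine},
\begin{equation}\label{eq:modified}
(T^f)'=(M_0+\mu^{-1}Y^f)T^f-T^f(M_0+\mu^{-1}Y_1).
\end{equation}
The matrix $e^{t(zN+H)}$ is polynomial in $z$, because $N$ is strictly triangular and $H$ is diagonal. So the Taylor coefficients of $W_{Y^f}$ and $W_{Y_1}$ in the parameters are Laurent polynomials in $z$. On such polynomials, the substitution $z=\mu$ is an algebra homomorphism into Laurent series. Equation \eqref{eq:modified} therefore gives
\[
T^f(t)=W_{Y^f}(t,0;\mu)\,T^0\,W_{Y_1}(0,t;\mu).
\]
The coefficients of $T^f$ and of its inverse lie in $\Pf$, so the brackets discard nothing. Hence $Y=Y^f$ yields $T=T^f$, $\widetilde T=(T^f)^{-1}$, $Z=\Sigma[L_2^f]$ and $\Gc(Y^f)=Y^f$.

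A formal fixed point with zero constant term is unique. Indeed, by \eqref{eq:volterra}, a coefficient $X$ of lowest order in the difference of two of them satisfies $\|X(t)\|\le C\int_0^t\|X\|$. This proves (2).

For (3), define $L_2=\mu J+\Fc_0(Z)$. Consider the following identities, with the differential equations written in integrated form:
\[
\eqref{eq:T},\qquad T(0)=T^0,\qquad T\widetilde T=I,\qquad \PD_t\Fc_k(Z)=\Fc_{k+1}(Z),\qquad A_2=0\ \text{ outside }\supp a .
\]
They are analytic in $(\tau,\zeta)$ and hold for the Taylor series at the origin. So they hold on the connected set $U\times(-1,1)$. In particular $A_2$ is smooth, and the same argument gives $A_2=A_2^\top$. All our operations preserve reality. Finally,
\[
|\PD_t^k(A_2-A_1)|=|\Fc_k(Z)-\Fc_k(\Sigma[L_1])|\le C_k\varrho^{2m}\beta .
\]
Undoing the scaling costs a factor of at most $w^{-2m-k}\le R^{2m+k}$.
\end{proof}

\section{Non-uniqueness result}\label{sec:main}
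We now come to the main result of the article.

\begin{theorem}\label{th:main}
Let $m\ge3$ and $n\ge2$, and let $\Omega\subset\Rb^n$ be a bounded domain with smooth boundary. For every integer $k_0\ge0$ and every $\epsilon>0$ there are operators $\Lc_1\ne\Lc_2$ of the form \eqref{eq:operator} such that
\begin{enumerate}
\item their coefficients $a^l$ are real, belong to $C_c^\infty(\Omega)$ and have $C^{k_0}$ norm less than $\epsilon$;
\item both operators are formally self-adjoint;
\item $C_{\Lc_1}=C_{\Lc_2}$.
\end{enumerate}
\end{theorem}
For small $\epsilon$ the Dirichlet and the Navier problems are uniquely solvable for both operators. The corresponding Dirichlet-to-Neumann maps therefore coincide.

\subsection{Lemmas for the proof of Theorem \ref{th:main}}
We first study the linearized passage across a pulse $a$. Take $T^0=e^{\tau S^0}$ in Theorem \ref{th:formal}, with $S^0\in\Xf_0$. The term $S(t)$ of first order in $\tau$ satisfies
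\[
S'=[\Lambda+\zeta a\lambda^{m-1},S]+B,\qquad B(t)\in\Ac .
\]
Write $\widehat X=e^{-tH}V^{-1}XVe^{tH}$ and $A=a\lambda^{m-1}$. By \eqref{eq:entries},
\begin{equation}\label{eq:linear}
\widehat S'=[\mu\ve+\zeta\widehat A,\widehat S]+O(\mu^{m-2}),\qquad
\widehat A_{\xi\xi'}=a(t)e^{(\nu'-\nu)t}\frac{\mu^{2m-2}}{\PD_\xi\Pi(\xi,\lambda)}
\end{equation}
for $\xi=\pm\mu+\nu$ and $\xi'=\pm\mu+\nu'$, with independent signs. Before the pulse, the upper block of $\widehat S$ is a constant $s$. After the pulse it is a constant of the form
\[
s+\zeta\Pc_as+\zeta^2\Qc_as+\cdots .
\]
By Theorem \ref{th:formal}, all these coefficients are symbols of elements of $\Xf_0$. We call them \emph{traceless symbols}. For such a symbol $s=\sum s_j\mu^j$ we put
\[
[s]_R=\max_{j\ge1}|s_j|R^j .
\]
By Lemma \ref{lem:symbol} this is a norm.

For $\xi=\mu+\nu$, the last factor in \eqref{eq:linear} is $\mu^{m-2}(\kappa_\nu+O(\mu^{-1}))$ with $\kappa_\nu=2^{-m}/\pi'(\nu)\ne0$. Define the $m\times m$ matrices $Q_\theta=\sum_{\nu'-\nu=\theta}\kappa_\nu E_{\nu\nu'}$. The matrices $Q_{2}$ and $Q_{-2}$ are weighted shifts in opposite directions, so only scalars commute with both. This gives the first of the inequalities
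\begin{equation}\label{eq:elementary}
\max_{\theta\in\Theta}|[Q_\theta,X]|\ge c|X|\quad\text{if }\tr X=0,\qquad
\max_{t_0\in\mathcal I}\Big|\sum_{\theta\in\Theta}e^{\theta t_0}X_\theta\Big|\ge c\,\delta^{2m-2}\max_\theta|X_\theta| .
\end{equation}
In the second, $\mathcal I\subset[0,1]$ is any closed interval of length $\delta$. It follows from Lagrange interpolation in the variable $e^{2t_0}$.

Fix a profile $\chi_0\ge0$ with $\chi_0\ne0$. In the next two lemmas $\mathcal I$ is as above, $s$ is a traceless symbol of degree at most $D$, and $R$ is large in terms of $D$. The constants may depend on $D$.

\begin{lemma}[Raising the degree]\label{lem:up}
Let $1/R\le w\le1$. There is $t_0\in\mathcal I$ such that the pulse \eqref{eq:pulse} with profile $\chi_0$ satisfies
\[
[\Pc_as]_R\ge c\,\delta^{2m-2}w^{1-m}[s]_R,\qquad\deg\Pc_as\le D+m-2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:linear}, $\Pc_as=\int[\widehat A_{++},s]\,dt+O(\mu^{m-2})$, where $++$ denotes the upper block. Choose $j\ge1$ with $|s_j|R^j=[s]_R$. The error term does not contribute to the coefficient of $\mu^{j+m-2}$. This coefficient is
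\[
(wR)^{2-m}w^{-1}\sum_{\theta\in\Theta}e^{\theta t_0}\Big(\int\chi_0(t)e^{w\theta t}dt\Big)\big([Q_\theta,s_j]+X_\theta\big),
\]
where $X_\theta$ does not depend on $t_0$ and $|X_\theta|\le C\max_{i>j}|s_i|\le C|s_j|/R$. Now apply \eqref{eq:elementary}.
\end{proof}

\begin{lemma}[Lowering the degree]\label{lem:down}
Let $w=1/R$. Consider the pulses \eqref{eq:pulse} with the profiles $\prod_{\theta\in\Theta}(\PD_t-w\theta)\chi$, where $\chi(t)=\chi_0(lt)$ and $l=1,\dots,D+1$. For some $l$ and some $t_0\in\mathcal I$,
\[
|s_1|+|(\Qc_as)_{2m-3}|+|(\Qc_as)_{2m-2}|\ge c\,\delta^{2m-2}R^{1-m}[s]_R .
\]
\end{lemma}
\begin{proof}
We may assume that the maximum in $[s]_R$ is attained at some $j\ge2$.

The equation $Y'=[\mu\ve,Y]+\widehat A$ has a Laurent series solution with compact support in $t$. In the diagonal blocks this holds because $\int ae^{\theta t}dt=0$ for $\theta\in\Theta$. In the other blocks we expand $(\PD_t\pm2\mu)^{-1}$ in powers of $\mu^{-1}$.

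Let $S_0=\operatorname{diag}(s(\mu),s(-\mu))$. By \eqref{eq:linear}, the coefficient of $\zeta$ in $\widehat S$ is $[Y,S_0]+O(\mu^{m-2})$. Hence
\[
\Qc_as=\int[\widehat A,[Y,S_0]]_{++}\,dt+O(\mu^{2m-4}).
\]
Apply the derivation $\PD_t-\mu\ad\ve$ to $Y^2$ and to $YS_0Y$, and integrate. We find that the upper blocks of $\widehat AY+Y\widehat A$ and of $\widehat AS_0Y+YS_0\widehat A$ have integral zero. Therefore
\begin{equation}\label{eq:second}
\Qc_as=[G,s]+O(\mu^{2m-4}),\qquad G=\int(\widehat AY)_{++}\,dt .
\end{equation}
For $\xi'=\mu+\nu'$ and $\xi=\pm\mu+\nu$, the function $y_\xi=e^{\nu t}Y_{\xi\xi'}$ solves
\[
(\PD_t+\mu-\xi)y_\xi=\frac{\mu^{2m-2}}{\PD_\xi\Pi(\xi,\lambda)}\,ae^{\nu't}.
\]
Summing over $\xi$ with the partial fraction expansion of $1/\Pi$, we obtain
\[
G_{\nu\nu'}=\frac{\mu^{4m-4}}{\pi'(\nu)\pi(2\mu+\nu)}\int e^{(\nu'-\nu)t}\,a\;\pi(2\mu+\PD_t+\nu')^{-1}\pi(\PD_t+\nu')^{-1}a\,dt .
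\]
The first inverse is expanded in powers of $\mu^{-1}$. The second cancels $m$ of the factors $\PD_t-\theta$ in $a$.

Put $z=w\mu$ and rescale the integral. This gives
\[
G_{\nu\nu'}=w^{1-m}e^{(\nu'-\nu)t_0}\big(\kappa_\nu\vartheta_\chi(z)+w\,g_{\nu\nu'}(z,w)\big).
\]
Here $g$ is a Laurent series in $z$ of degree at most $2m-4$. It does not depend on $t_0$, and each of its coefficients is bounded as $w\to0$. The main term is
\[
\vartheta_\chi(z)=z^{3m-4}\int\chi^{(2m-1)}(2z+\PD_t)^{-m}\chi^{(m-1)}dt=\sum_{\substack{d\ge0\\ d+m\text{ even}}}c_d\,\big\|\chi^{(\frac{3m+d}2-1)}\big\|_{L^2}^2\,z^{2m-4-d},
\]
with $c_d=\pm2^{-m-d}\binom{m+d-1}d\ne0$.

Write $s=\sum\bar s_jz^j$, so that $\bar s_j=R^js_j$. For $i=1,2$, the coefficient of $z^{2m-4+i}$ in $[G,s]$ is $w^{1-m}\sum_\theta e^{\theta t_0}X_{\theta,i}$, where
\[
\Big|X_{\theta,i}-\sum_dc_d\,\big\|\chi^{(\frac{3m+d}2-1)}\big\|_{L^2}^2\,[Q_\theta,\bar s_{d+i}]\Big|\le Cw[s]_R .
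\]
For $\chi(t)=\chi_0(lt)$, the squared norm is a positive constant times $l^{3m+d-3}$. A Vandermonde system in $l$ therefore recovers each $[Q_\theta,\bar s_{d+i}]$ up to an error $Cw[s]_R$. Every $j\ge2$ has the form $d+i$ with $d\ge0$ and $d+m$ even. By the first inequality in \eqref{eq:elementary}, $|X_{\theta,i}|\ge c[s]_R$ for some $l,\theta,i$. We choose $t_0$ by the second inequality. The coefficient of $\mu^{2m-4+i}$ is $w^{2m-4+i}$ times that of $z^{2m-4+i}$, so \eqref{eq:second} finishes the proof.
\end{proof}

The next lemma combines these two effects into one stage of the construction.

\begin{lemma}\label{lem:stage}
For every $k$ there is $K(k)$ such that the following holds for all integers $K\ge K(k)$ and all $R\ge R_*(k,K)$. Let $T^0(\tau)$, $\tau\in U$, be an admissible family of radius $R$ with
\begin{equation}\label{eq:hypothesis}
\sup_Ud_R(T^0)=R^{-K},\qquad\sup_Ud_{R^{1+1/(2K)}}(T^0)\le1 .
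\end{equation}
Then there is an admissible family $T^1$ of radius $R/\log R$ on a set $U\times(-1,1)^{\ell+1}$ with these properties.
\begin{enumerate}
\item For each value of the parameters, a solution of \eqref{eq:T} on $[0,1/\log R]$ joins $T^0$ to $T^1$. The coefficients $A_j=A_j^\top$ are real, smooth and supported in the interior of this interval. They satisfy $\|A_j\|_{C^k}\le R^{-1/3}$, and $\|A_j\|_{C^l}\le C(l,k,K,R)$ for every $l$.
\item $R^{2-K}<\sup d_\varrho(T^1)\le1$ for all $1\le\varrho\le R/\log R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
\beta=R^{-K},\quad\ell=(2k+6)(2k+4m+9),\quad w=R^{-1/(2k+6)},\quad\delta=\frac1{(3\ell+4)\log R}.
\]
The constants $c,C$ may depend on $k$ and $K$. The letter $q$ denotes exponents which depend only on $m$ and $k$. We choose $K(k)$ large in terms of these exponents, and $R$ is chosen last.

\smallskip\noindent\textbf{Step 1: Polynomial approximation.}
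Fix $\tau_*\in U$ with $d_R(T^0(\tau_*))\ge\beta/2$. Let $X=T^0(\tau_*)-I$ and $\widetilde X=T^0(\tau_*)^{-1}-I$. For $D=4K^2+1$, \eqref{eq:norms} and \eqref{eq:hypothesis} give
\[
\|X-X^D\|_R+\|\widetilde X-\widetilde X^D\|_R\le\beta^2 .
\]
The $\Cb(\lambda)$-linear map $\Xi S=([S,\mu\Sigma_\Lambda],\tr S,\tr(\mu\Sigma_\Lambda S))$ has the kernel $\Xf_0$ in $\Pf$. Thus $\Pf/\Xf_0$ is torsion free, and there is a $\Cb[\lambda]$-linear projection $P:\Pf\to\Xf_0$. We have $1-P=\Xi^\sharp\Xi$ for some $\Cb(\lambda)$-linear map $\Xi^\sharp$.

The matrix $X$ commutes with $\Sigma_\Lambda$, and both blocks of $I+X$ have determinant $1$. So the trace of each block of $X$ is a polynomial in $X$ without constant or linear terms. It follows that $|\Xi X|\le C|\mu|(|X|^2+|X|^m)$ for large $|\mu|$. Also $X+\widetilde X=-X\widetilde X$. Therefore $S=PX^D\in\Xf_0$ satisfies
\begin{equation}\label{eq:approx}
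\|X-S\|_{cR}+\|\widetilde X+S\|_{cR}\le R^q\beta^2 .
\end{equation}
On polynomials of bounded degree, the norms $\|\cdot\|_R$ and $\|\cdot\|_{cR}$ and the maximum over $|\mu|=R$ are equivalent, uniformly in $R$. Hence $c\beta\le\|S\|_{cR}\le C\beta$. The symbol $s$ of $S$ has degree bounded in terms of $K$. By Lemma \ref{lem:symbol} and $V^{-1}=O(\mu^{m-1})$ we get
\[
[s]_R\ge R^{-m}\beta .
\]

\smallskip\noindent\textbf{Step 2: The pulses.}
Let $\mathcal I_i=[(3i-2)\delta,(3i-1)\delta]$ for $1\le i\le\ell+1$. Apply Lemma \ref{lem:up} successively in $\mathcal I_1,\dots,\mathcal I_\ell$ with the width $w$. Since $c\,\delta^{2m-2}w^{1-m}\ge w^{-1}$, we obtain pulses $a_1,\dots,a_\ell$ such that
\[
\tilde s=\Pc_{a_\ell}\cdots\Pc_{a_1}s\qquad\text{satisfies}\qquad[\tilde s]_R\ge w^{-\ell}[s]_R\ge R^{2k+3m+9}\beta .
\]
Next apply Lemma \ref{lem:down} to $\tilde s$ in $\mathcal I_{\ell+1}$, with a radius $c'R$ which is specified in Step 3. Multiply the resulting pulse by $R^{-k-3}$ and call it $a_{\ell+1}$. Then
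\begin{equation}\label{eq:large}
\text{some entry of a coefficient of degree at most $2m-2$ of $\tilde s$ or $\Qc_{a_{\ell+1}}\tilde s$ has modulus}\ \ge R^{2m+3}\beta .
\end{equation}
Because $m\ge3$, all these pulses are small:
\begin{equation}\label{eq:small}
\|a_i\|_{C^k}\le C(wR)^{-1}w^{-2-k}=CR^{-1/2}\quad(i\le\ell),\qquad\|a_{\ell+1}\|_{C^k}\le CR^{-1}.
\end{equation}

\smallskip\noindent\textbf{Step 3: The family $T^1$.}
Let $A_1=\sum_i\zeta_ia_i\lambda^{m-1}$. The interval $[0,1/\log R]$ is divided into $\ell+1$ pulses and $\ell+2$ gaps. The gaps have length at least $\delta$, and we regard them as pulses with the profile zero. All profiles have a common constant $h=h(k,K)$.

Apply Theorem \ref{th:conv} to these $2\ell+3$ intervals in turn, starting from the radius $cR$ in \eqref{eq:approx}. The radius decreases by a constant factor each time. We let $c'R$ be its value at the start of the last pulse. Each earlier pulse is also a pulse of the current radius, with its profile multiplied by a number less than $1$.

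The composition is a holomorphic map $\Phi_\zeta$. It is defined for $|\zeta_i|<2$ on a ball of radius $R^{-q}$ about $(I,I)$. It takes values in $\Ec_{c''R}^2$ for some constant $c''>0$, and it increases the distance from $(I,I)$ by a factor of at most $R^q$. Let $T^1$ be the first component of $\Phi_\zeta(T^0,(T^0)^{-1})$. For large $K$, Theorem \ref{th:conv}, \eqref{eq:small} and \eqref{eq:norms} give (1) and the upper bound in (2).

\smallskip\noindent\textbf{Step 4: The lower bound.}
For a matrix $X_1\in\Ec_1$, form $\widehat X_1$ at $t=1/\log R$. Let $\varphi(X_1)$ be the entry of the Laurent coefficient of its upper block which is singled out in \eqref{eq:large}. We compute it by a Cauchy integral over $|\mu|=m$. By \eqref{eq:norms}, $|\varphi(X_1)|\le C\varrho^{2m}\|X_1\|_\varrho$ for $\varrho\ge1$.

Let $\beta f(\zeta)$ be the value of $\varphi$ on the first component of the derivative of $\Phi_\zeta$ at $(I,I)$ in the direction $(S,-S)$. Then $|f|\le R^q$ for $|\zeta_i|<2$. By Theorem \ref{th:conv}(2) and \eqref{eq:large}, the Taylor coefficient of $\zeta_1\cdots\zeta_\ell$ or of $\zeta_1\cdots\zeta_\ell\zeta_{\ell+1}^2$ in $f$ has modulus at least $R^{2m+3}$.

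A Taylor polynomial of degree $C\log R$ approximates $f$ to within $1$ on $[-1,1]^{\ell+1}$. Markov's inequality for this polynomial gives
\[
\sup_{\zeta\in(-1,1)^{\ell+1}}|f(\zeta)|\ge cR^{2m+3}(\log R)^{-2\ell-4}-1 .
\]
By \eqref{eq:approx} and Cauchy's estimate for the quadratic remainder of $\Phi_\zeta$,
\[
|\varphi(T^1(\tau_*,\zeta)-I)-\beta f(\zeta)|\le R^q\beta^2\le\beta .
\]
Hence $\sup_\zeta\|T^1(\tau_*,\zeta)-I\|_\varrho>R^2\beta$ for $1\le\varrho\le R/\log R$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
After a translation and a dilation we may assume that $\Omega$ contains the closed ball $\{r\le2\}$.

\smallskip\noindent\textbf{Choice of scales.}
For each large integer $K$ choose $k(K)\ge k_0$ such that $K\ge K(k(K))$ and $k(K)\to\infty$. We construct integers $K_i\to\infty$ and radii $R_i$ with
\[
K_{i}\in\{K_{i-1},K_{i-1}+1\},\qquad R_i=R_{i-1}^{1+1/K_{i-1}} .
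\]
We start from large $K_0$ and $R_0$. While $K_i$ is kept constant, $\log R_i$ grows geometrically. We increase $K_i$ only when $R_i$ is large enough for the new value. In this way we arrange that
\[
R_i\ge R_*(k(K_i),K_i),\qquad R_{i-1}^{1+1/(2K_{i-1})}\le\frac{R_i}{\log R_i},\qquad\sum_i\frac1{\log R_i}\le1 .
\]
Since $(K_i-2)(1+1/K_{i-1})<K_{i-1}$, we also have
\begin{equation}\label{eq:scales}
R_i^{2-K_i}>R_{i-1}^{-K_{i-1}} .
\end{equation}
Put $t_i=\sum_{j>i}1/\log R_j$. These points decrease to $0$.

\smallskip\noindent\textbf{Finitely many stages.}
Let $\mathbf v_\pm=\mathbf v(\pm\mu+m-1)$ and
\[
S_*=\mathbf v_+\,\omega_0(\mathbf v_-,\cdot\,)+\mathbf v_-\,\omega_0(\mathbf v_+,\cdot\,).
\]
As an operator on $(v,\dots,v^{(2m-1)})$ it is real, polynomial and even in $\mu$. So $S_*\in\Pf$. Since $\omega_0$ is constant along solutions, $\omega_0(\mathbf v(\xi),\mathbf v(\xi'))=0$ unless $\xi+\xi'=0$. It follows that $0\ne S_*\in\Xf$, that $S_*^2=0$, and that $I+\tau S_*$ preserves $\omega_0$. Thus $I+\tau S_*$ is an admissible family.

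Fix a large integer $p$. Restrict this family to the interval $U_p$ on which $d_{R_p}<R_p^{-K_p}$. As $S_*$ is a fixed Laurent polynomial, \eqref{eq:hypothesis} holds with $(R_p,K_p)$, and $U_p$ shrinks to $\{0\}$ as $p\to\infty$. We place this family at the point $t_p$.

Suppose that $i\ge1$ and that we have a family at $t_i$, defined on $U_i$, which satisfies \eqref{eq:hypothesis} with $(R_i,K_i)$. Apply Lemma \ref{lem:stage} on $[t_i,t_{i-1}]$. Let $U_{i-1}$ be the component containing $0$ of the open set
\[
\big\{(\tau,\zeta)\in U_i\times(-1,1)^{\ell+1}:\ d_{R_{i-1}}(T^1(\tau,\zeta))<R_{i-1}^{-K_{i-1}}\big\}.
\]
By Lemma \ref{lem:stage}(2) and \eqref{eq:scales}, this is a proper subset of the connected set $U_i\times(-1,1)^{\ell+1}$. Hence it has a boundary point in that set, and the supremum of $d_{R_{i-1}}(T^1)$ over $U_{i-1}$ equals $R_{i-1}^{-K_{i-1}}$. So the restriction of $T^1$ to $U_{i-1}$ satisfies \eqref{eq:hypothesis} with $(R_{i-1},K_{i-1})$.

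After $p$ stages we choose a point of $U_0$ at which $d_{R_0}\ge R_0^{-K_0}/2$. It determines real coefficients $A_j^p=(A_j^p)^\top\in C_c^\infty((t_p,t_0);\Ac)$ and a solution $T^p$ of \eqref{eq:T} on $[t_p,t_0]$ such that
\begin{equation}\label{eq:final}
T^p(t_p)=I+\tau_pS_*,\quad\tau_p\to0,\qquad d_{R_0}(T^p(t_0))\ge\tfrac12R_0^{-K_0},\qquad d_{R_0^{1+1/(2K_0)}}(T^p(t_0))\le1 .
\end{equation}
Moreover, $T^p(t_0)$ commutes with $\Sigma_\Lambda$.

\smallskip\noindent\textbf{Passage to the limit.}
By Lemma \ref{lem:stage}(1) and $k(K_i)\to\infty$, the sequences $A_j^p$ are bounded in every $C^l(\Rb)$. Along a subsequence they converge in $C^\infty$ to real coefficients $A_j=A_j^\top$. These are supported in $[0,t_0]$, and $\|A_j\|_{C^{k_0}}\le R_0^{-1/3}$.

By continuous dependence, $T^p$ converges locally uniformly in $\mu\ne0$ to the solution $T$ of \eqref{eq:T} with $T(0)=I$. The inverses converge as well. The last bound in \eqref{eq:final} upgrades the convergence at $t_0$ to convergence in $\Ec_{R_0}$. Hence
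\[
T(t)=I\ \text{ for }t\le0,\qquad T(t_0)\ne I,\qquad[T(t_0),\Sigma_\Lambda]=0 .
\]
If $A_1=A_2$, then \eqref{eq:T} would give $T\equiv I$. So $A_1\ne A_2$.

Let $\Lc_j=\Lc_{A_j}$ as in \eqref{eq:LA}. These operators are different, because infinitely many values of $\lambda$ occur in \eqref{eq:ode}. They satisfy (1) and (2) if $R_0$ is large. For large $R_0$ the Dirichlet problem in the ball $\{r<2\}$ is also uniquely solvable for both of them.

\smallskip\noindent\textbf{Equality of the Cauchy data.}
Let $Y$ be a spherical harmonic of degree $l$ and $\mu=l+\frac n2-1$. A solution $r^{m-n/2}v(t)Y$ of $\Lc_ju=0$ is smooth at the origin if and only if it is a combination of the functions $r^{l+2i}Y$, $0\le i<m$, near the origin. This means that $v$ is a combination of the functions $e^{(-\mu+\nu)t}$, $\nu\in\Nc$, for $t\ge t_0$.

Regard $T$ as acting on $(v,\dots,v^{(2m-1)})$, so that it is entire in $\lambda$. Since $T(t_0)$ commutes with $\Sigma_\Lambda$, it preserves the span of the vectors $((-\mu+\nu)^j)_j$ for large $\mu$. These vectors are independent for every $\mu$, so by analytic continuation their span is preserved for every $\mu$. Thus $T$ turns each smooth separated solution for $\Lc_1$ into a smooth separated solution for $\Lc_2$, and the two agree for $r\ge1$.

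Now let $u\in H^{2m}(\Omega)$ solve $\Lc_1u=0$. Let $\tilde u$ solve $\Lc_2\tilde u=0$ in $\{r<2\}$, with the same Dirichlet data as $u$ on $r=2$. Both operators commute with the projections onto the individual spherical harmonics. By uniqueness for the Dirichlet problem, each component of $\tilde u$ is the image under $T$ of the corresponding component of $u$. Hence $\tilde u=u$ for $1<r<2$. Extending $\tilde u$ by $u$ gives a solution of $\Lc_2\tilde u=0$ in $\Omega$ with the same Cauchy data as $u$.

So $C_{\Lc_1}\subset C_{\Lc_2}$. The opposite inclusion follows by using $T^{-1}$. This completes the proof of Theorem \ref{th:main}.\qed

\begin{remark}\leavevmode
\begin{itemize}
\item The first operator contains a single scalar coefficient: $\Lc_1=\Delta^m+b(r)\,\Gamma^{m-1}$ with $b\in C_c^\infty((0,\infty))$.
\item The assumption $m\ge3$ is essential in \eqref{eq:small}. For $m=2$ the pulses of Lemma \ref{lem:up} do not raise the degree and are not small. This agrees with the uniqueness theorem of \cite{BG}.
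\item The construction gives no Gevrey bounds for the limiting coefficients, and it uses a tensor of rank $2m-2$ with nonzero trace-free part. It does not exclude uniqueness under stronger regularity or under structural conditions on the coefficients. For $m\ge4$ it does not decide the orders between $m+1$ and $2m-3$.
\end{itemize}
\end{remark}

\end{document}
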